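\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}
\calclayout

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{obs}[thm]{Observation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\seg}[1]{\overrightarrow{#1}}

\title{A Direct Proof of the Dyck Path Bijection for Rank 2 Cluster Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Burcroff's theorem, conjectured by Lin, that the collections of colored Dyck subpaths of Lee and Schiffler are in bijection with the compatible pairs of Lee, Li, and Zelevinsky. We assign an integer weight to each edge and show that a pair is compatible exactly when certain subpaths have negative total weight. Since weights add, it suffices to examine one run of vertical edges at a time. The proof uses no recursion on Dyck paths and neither of the two cluster expansion formulas.
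\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In the skew-symmetric rank-$2$ \emph{cluster algebras} of Fomin and Zelevinsky \cite{FZ}, the \emph{cluster variables} are the solutions of the recurrence $X_{n+1}X_{n-1}=X_n^r+1$. Each is a Laurent polynomial in $X_1$ and $X_2$, and its coefficients have two well-known descriptions in terms of \emph{maximal Dyck paths}. Lee and Schiffler \cite[Theorem 9]{LS} count collections of \emph{colored subpaths}. Lee, Li, and Zelevinsky \cite[Theorem 1.11]{LLZ} count \emph{compatible pairs} of edge sets, and they announced a combinatorial comparison of the two formulas \cite[Remark 1.13]{LLZ}.

In 2021, Lin \cite{Lin} defined a map $\Phi$ from collections of colored subpaths to pairs of edge sets, proved it injective, and conjectured that its image is the set of compatible pairs. Burcroff \cite{Bur} proved the conjecture in 2022, and used it to carry Rupel's quantum weights \cite{Rup} over to colored subpaths. Her proof uses substitutions on Christoffel words to describe certain atomic subpaths and their shadows, and then assembles these by an insertion operation on compatible pairs. This shows that every $\Phi(\beta)$ is compatible. Surjectivity is obtained by counting, from Lin's injectivity and both expansion formulas. In related work, Rupel \cite{Rup} studied compatibility through the recursive decomposition of the path, and Rupel and Weist \cite{RW} matched compatible pairs with the cells of quiver Grassmannians.

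In this work, we prove both inclusions directly. A failure of compatibility is witnessed by a subpath on which two additive statistics are nonnegative. We keep only one linear combination $\Omega$ of them, and cut the subpath after each run of chosen vertical edges. Some piece must have $\Omega\geq 0$, and a single inequality shows that this piece violates Lee and Schiffler's rules. This replaces the substitutions, the shadows, the insertion operation, and the count. The only other ingredient is one lemma on lattice vectors, which also yields Burcroff's simplification of the coloring rules.

Several of our tools are borrowed. The two statistics, and the argument of Lemma~\ref{lem: compatible}, come from the theory of shadows in \cite{LLZ}. The function $\pi$ is standard for Christoffel words \cite{BLRS} and is also used in \cite{Bur}. Lemma~\ref{lem: lattice} adapts the classical proof that best approximations are convergents or intermediate fractions \cite{Khi}. Forbidden edge sets appear at the end of \cite{Bur} as a consequence of the bijection, whereas we establish them first. What appears to be new is the weight $\Omega$ and the compatibility criterion it gives.

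Section~\ref{sec: results} states the results, and Section~\ref{sec: prelims} sets up coordinates. Section~\ref{sec: slopes} contains the lattice lemma and its consequences for the coloring rules. The bijection is proved in Section~\ref{sec: bijection}, and Section~\ref{sec: further} raises two questions.

\section{Statement of Results}\label{sec: results}

Fix $r\geq 2$, and define the strictly increasing sequence $(c_j)_{j\in\Z}$ by
\[
c_1=0,\qquad c_2=1,\qquad c_{j+1}=rc_j-c_{j-1}\,.
\]
The \emph{maximal Dyck path} $\calP(a,b)$ is the highest path of unit east and north steps from $(0,0)$ to $(a,b)$ that stays weakly below the diagonal joining these points. Put
\[
\calC_n=\calP(c_{n-1},c_{n-2}),\qquad \calD_n=\calP(c_{n-1}-c_{n-2},c_{n-2})\,.
\]
We fix $n\geq4$. (For $n=3$ both paths are a single horizontal edge, and the bijection is trivial.)

Let $\alpha_1,\dots,\alpha_{c_{n-1}}$ be the edges of $\calD_n$ in order. Let $v_0$ be the origin, and let $v_j$ be the top of the $j$th vertical edge of $\calD_n$. For $0<i<c_{n-2}$, let $t(i)$ be the least $t>i$ such that the segment $v_iv_t$ is strictly steeper than the diagonal. Call $(m,w)$ \emph{admissible} if either $m\geq3$ and $1\leq w\leq r-2$, or $(m,w)=(3,r-1)$. The coloring rules rest on the following result of Burcroff, which we reprove.

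\begin{thm}\label{thm: slope}
For $0<i<c_{n-2}$, there is a unique admissible pair $(m,w)$ with $t(i)-i=c_m-wc_{m-1}$, and it has $m\leq n-2$. The integer
\[
\ell(i):=c_{m-1}-wc_{m-2}
\]
is positive and is at most the number of edges of $\calD_n$ before $v_i$.
\end{thm}

\begin{defn}[\cite{LS,Bur}]\label{def: collections}
For $0\leq i<k\leq c_{n-2}$, let $\gamma(i,k)$ be the subpath of $\calD_n$ from $v_i$ to $v_k$. It is \emph{brown} if $i>0$ and $k\geq t(i)$, and \emph{blue} otherwise. The set $\calF'(\calD_n)$ consists of the collections $\beta$ of single edges $\alpha_s$ and colored subpaths $\gamma(i,k)$ such that
\begin{enumerate}
\item[(C1)] no edge lies in two members of $\beta$;
\item[(C2)] no vertex lies in two colored members of $\beta$;
\item[(C3)] for each brown $\gamma(i,k)\in\beta$, one or more of the last $\ell(i)$ edges before $v_i$ lies in a member of $\beta$.
\end{enumerate}
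A colored subpath of length one, which occurs when $r=2$, is distinguished from the underlying single edge. We write $|\beta|_1$ for the sum of $k-i$ over all $\gamma(i,k)\in\beta$, and $|\beta|_2$ for the number of edges covered by $\beta$.
\end{defn}

\begin{rem}
Burcroff normalizes by $2\leq w\leq r-1$. For $r\geq3$, this amounts to renaming $(m,1)$ as $(m+1,r-1)$, which allows $m=n-1$ but changes neither $t(i)-i$ nor $\ell(i)$. Our normalization also covers $r=2$. In the first arXiv version of \cite{Bur}, the number in (C3) is misprinted as $c_{m-1}-2c_{m-2}$. We use the value found in \cite{LS} and in the proofs of \cite{Bur}.
\end{rem}

We turn to $\calC_n$, whose horizontal edges we call $\eta_1,\dots,\eta_{c_{n-1}}$ and whose vertical edges we call $\nu_1,\dots,\nu_{c_{n-2}}$, in order. By a \emph{pair} $(S_1,S_2)$ we mean a set $S_1$ of horizontal edges and a set $S_2$ of vertical edges. For a subpath $P$ with $|P|_1$ horizontal and $|P|_2$ vertical edges, put
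\[
f(P)=r|P\cap S_1|-|P|_2,\qquad g(P)=r|P\cap S_2|-|P|_1\,.
\]
Let $\seg{\eta\nu}$ be the subpath with first edge $\eta$ and last edge $\nu$, which wraps around from the end of $\calC_n$ to its start if $\nu$ precedes $\eta$.

\begin{defn}[\cite{LLZ}]
The pair $(S_1,S_2)$ is \emph{compatible} if, for all $\eta\in S_1$ and $\nu\in S_2$, the path $\seg{\eta\nu}$ is a concatenation $P'P''$ of nonempty paths with $f(P')=0$ or $g(P'')=0$.
\end{defn}

\begin{defn}[\cite{Lin}]
For a collection $\beta$, let $\Phi(\beta)=(S_1,S_2)$, where
\[
S_1=\{\eta_s:\beta\text{ does not cover }\alpha_s\},\qquad
S_2=\bigcup_{\gamma(i,k)\in\beta}\{\nu_{i+1},\dots,\nu_k\}\,.
\]
\end{defn}

The main theorem is the following.

\begin{thm}[Burcroff \cite{Bur}]\label{thm: bijection}
The map $\Phi$ is a bijection from $\calF'(\calD_n)$ onto the set of compatible pairs in $\calC_n$. If $\Phi(\beta)=(S_1,S_2)$, then $|S_1|=c_{n-1}-|\beta|_2$ and $|S_2|=|\beta|_1$.
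\end{thm}

We deduce it from a criterion for compatibility. Define \emph{row $j$} of $\calC_n$ to consist of the horizontal edges at height $j-1$ followed by $\nu_j$.

\begin{defn}
A \emph{forbidden set of type I} consists of a vertical edge and one horizontal edge in the same row. For $0<i<c_{n-2}$, the \emph{forbidden set of type II at $i$} consists of the last $\ell(i)$ horizontal edges before $\nu_i$, together with $\nu_{i+1},\dots,\nu_{t(i)}$. The \emph{weight} of a subpath $P$ is
\[
\Omega(P)=c_{n-3}\,f(P)+c_{n-2}\,g(P)\,.
\]
\end{defn}

\begin{thm}\label{thm: criterion}
For a pair $(S_1,S_2)$ in $\calC_n$, the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $(S_1,S_2)$ is compatible;
\item $S_1\cup S_2$ contains no forbidden set;
\item $\Omega(\seg{\eta\nu})<0$ for all $\eta\in S_1$ and $\nu\in S_2$.
\end{enumerate}
\end{thm}

\begin{exmp}
Let $r=3$ and $n=6$, so that $\calC_6=\calP(21,8)$ has rows of widths $3,3,2,3,3,2,3,2$. A horizontal edge weighs $1$ if it is in $S_1$ and $-8$ otherwise. A vertical edge weighs $21$ if it is in $S_2$ and $-3$ otherwise. Here $t(3)=8$ and $\ell(3)=2$, so $\{\eta_7,\eta_8,\nu_4,\dots,\nu_8\}$ is forbidden. With $S_1\cup S_2$ equal to this set,
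\[
\Omega(\seg{\eta_7\nu_8})=2-3-13\cdot8+5\cdot21=0\,.
\]
If $\eta_7$ is removed from $S_1$, the heaviest path in (iii) is $\seg{\eta_8\nu_8}$, of weight $-1$, and the pair becomes compatible.
\end{exmp}

\section{Preliminaries}\label{sec: prelims}

Put $d_j=c_{n-1-j}$, so that $\calC_n=\calP(d_0,d_1)$. The sequence $(d_j)$ is strictly decreasing, satisfies the same recurrence as $(c_j)$, and has $d_{n-3}=1$ and $d_{n-2}=0$. In particular $d_2\geq0$, and
\begin{equation}\label{eq: sizes}
(r-1)d_2<d_1<d_0\leq rd_1\,.
\end{equation}
Define vectors $U_j$ and linear forms $\pi,\pi'$ by
\[
U_j=(c_{j+1},c_j),\qquad \pi(x,y)=d_1x-d_0y,\qquad \pi'(x,y)=d_3x-d_2y\,.
\]
The recurrence shows that $c_j^2-c_{j-1}c_{j+1}$ is independent of $j$, hence equal to $1$. So $U_{j-1},U_j$ is a basis of $\Z^2$, and $d_0d_2=d_1^2-1$. Thus $d_0$ and $d_1$ are coprime. Also $d_1d_2-d_0d_3=r(d_1^2-d_0d_2)=r$, which gives
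\begin{equation}\label{eq: compare}
d_0\,\pi'(x,y)=d_2\,\pi(x,y)-rx\,.
\end{equation}
Finally,
\begin{equation}\label{eq: shift}
\pi(U_j)=d_j,\qquad \pi'(U_j)=d_{j+2}\,,
\end{equation}
because both sides satisfy the recurrence and agree at $U_0=(0,-1)$ and $U_1=(1,0)$.

Extend $\calC_n$, and any pair on it, periodically by the translation $(d_0,d_1)$. Then each $\seg{\eta\nu}$ becomes an ordinary subpath. A lattice point is weakly below the diagonal exactly when $\pi\geq0$. The top of $\nu_j$ is the leftmost such point at height $j$, namely the \emph{corner}
\[
p_j=(x_j,j),\qquad x_j=\lceil jd_0/d_1\rceil\,.
\]
Write $\pi_j=\pi(p_j)$. The following facts are immediate from this description and \eqref{eq: sizes}.

\begin{obs}\label{obs: path}
\leavevmode
\begin{enumerate}[(a)]
\item The corners are the lattice points with $0\leq\pi<d_1$. We have $\pi_j=0$ exactly when $d_1$ divides $j$.
\item Row $j$ runs from $p_{j-1}$ to $p_j$. Its horizontal edges are the $\eta_s$ with $x_{j-1}<s\leq x_j$, and there are between $1$ and $r$ of them.
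\item The left endpoint of a horizontal edge is the highest lattice point in its column with $\pi\geq0$.
\end{enumerate}
\end{obs}

\begin{lem}\label{lem: dictionary}
Exactly $x_j$ edges of $\calD_n$ precede $v_j$. For $0<i<d_1$, the index $t(i)$ is the least $t>i$ with $\pi_t<\pi_i$; it exists and is at most $d_1$.
\end{lem}

\begin{proof}
We have $v_j=(\lceil j(d_0-d_1)/d_1\rceil,j)=(x_j-j,j)$, whose coordinates sum to $x_j$. The segment $v_iv_t$ is strictly steeper than the diagonal of $\calD_n$ exactly when
\[
(d_0-d_1)(t-i)>d_1(x_t-x_i-t+i)\,,
\]
that is, when $\pi_t<\pi_i$. This holds for $t=d_1$.
\end{proof}

\section{The Colored Dyck Subpath Conditions}\label{sec: slopes}

\subsection{Slopes between corners}
Fix $0<i<d_1$, so that $n\geq5$ and $1\leq\pi_i<d_1$. Let $m\geq3$ be least with $d_{m-1}-d_m\leq\pi_i$. Since $d_{n-3}-d_{n-2}=1$, we have $m\leq n-2$, so $d_{m-1}>d_m\geq0$. Define the integer $w\geq1$ by
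\begin{equation}\label{eq: w}
wd_{m-1}-d_m\leq\pi_i<(w+1)d_{m-1}-d_m\,.
\end{equation}
If $m=3$, then $\pi_i<d_1=rd_2-d_3$ gives $w\leq r-1$. If $m>3$, then $\pi_i<d_{m-2}-d_{m-1}=(r-1)d_{m-1}-d_m$ gives $w\leq r-2$. So $(m,w)$ is admissible, and in both cases $\pi_i<d_{m-2}$. Define the positive integers
\[
q=c_m-wc_{m-1},\qquad \ell=c_{m-1}-wc_{m-2}\,.
\]

\begin{lem}\label{lem: lattice}
With this notation, the following hold.
\begin{enumerate}[\upshape(a)]
\item We have $p_{t(i)}-p_i=(rq-\ell,q)$ and $\pi(\ell,r\ell-q)<0$.
\item If $i<k<t(i)$, then $d_0(\pi_k-\pi_i)\geq d_2\pi_i$.
\item If $z=(x,y)\in\Z^2$ has $0<x<\ell$ and $\pi(z)\leq\pi_i$, then $\pi(z)<0$ and $\pi'(z)<-\pi_i$.
\end{enumerate}
\end{lem}

\begin{proof}
For each $j$, the vectors $A_j=U_{j-1}$ and $B_j=U_j-(w+1)U_{j-1}$ form a basis of $\Z^2$. The recurrence gives
\[
A_m+B_m=(rq-\ell,q),\qquad A_{m-2}+B_{m-2}=(\ell,r\ell-q)\,.
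\]
By admissibility, $c_j\geq(w+1)c_{j-1}$ for $j=m-1$ and $j=m$. So the second coordinates of $A_m,B_m$ are nonnegative, as are the first coordinates of $A_{m-2},B_{m-2}$. By \eqref{eq: w}, we have $\pi(B_m)<-\pi_i$. We will twice use the following remark.
\begin{itemize}
\item[$(*)$] If $a,b\geq0$ and $\xi,\zeta$ are integers with $0<\xi a+\zeta b<a+b$, then exactly one of $\xi,\zeta$ is positive.
\end{itemize}

At the point $p_i+A_m+B_m$, the form $\pi$ takes the value $\pi_i+d_m-wd_{m-1}$, which lies in $[0,\pi_i)$ by \eqref{eq: w}. This point is therefore the corner $p_{i+q}$, and $\pi_{i+q}<\pi_i$. For $i<k<i+q$, write $p_k-p_i=\xi A_m+\zeta B_m$ and apply $(*)$ to the second coordinates. If $\zeta>0\geq\xi$, then $\pi_k\leq\pi_i+\pi(B_m)<0$, which is impossible. So $\xi>0\geq\zeta$, and
\[
\pi_k-\pi_i\geq\pi(A_m)=d_{m-1}>0\,.
\]
Hence $t(i)=i+q$. Since also $\pi(\ell,r\ell-q)=d_{m-2}-wd_{m-3}<0$, this proves (a).

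In (b) we have $q\geq2$, so $(m,w)\neq(3,r-1)$ and $w\leq r-2$. Then \eqref{eq: w} and \eqref{eq: sizes} give
\[
d_2\pi_i\leq(r-1)d_2d_{m-1}\leq d_0d_{m-1}\leq d_0(\pi_k-\pi_i)\,.
\]

For (c), write $z=\xi A_{m-2}+\zeta B_{m-2}$ and apply $(*)$ to the first coordinates. Note that $\pi(A_{m-2})=d_{m-3}>\pi_i$ and $\pi(B_{m-2})<0$. The hypothesis $\pi(z)\leq\pi_i$ thus excludes $\xi>0\geq\zeta$. So $\zeta>0\geq\xi$, whence $\pi(z)<0$. Moreover, by \eqref{eq: shift},
\[
\pi'(z)=\xi\,\pi(A_m)+\zeta\,\pi(B_m)\leq\pi(B_m)<-\pi_i\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: slope}]
Lemma~\ref{lem: lattice}(a) gives $t(i)-i=q$. Since $\pi(p_i)=\pi_i>0$, part (c) with $z=p_i$ shows that $x_i\geq\ell$. For uniqueness, the values $c_m-wc_{m-1}$ with $m\geq 3$ fixed and $1\leq w\leq r-2$ are distinct and lie in $(c_{m-1}-c_{m-2},\,c_m-c_{m-1}]$. These intervals are disjoint, and none contains the value $1$ given by $(3,r-1)$.
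\end{proof}

\subsection{The original colors}\label{subsec: colors}
Lee and Schiffler divide the brown subpaths into two classes. They call $\gamma(i,k)$ \emph{green} if $t(i)-i=c_m-wc_{m-1}$ for some $3\leq m\leq n-2$ and $1\leq w\leq r-2$. Otherwise they attach to it the edge before $v_i$ and call the result \emph{red}. Their set $\calF(\calD_n)$ is defined by (C1), by (C2) applied before these edges are attached, and by (C3) for green subpaths only. The next statement is also from \cite{Bur}.

\begin{cor}\label{cor: chi}
Detaching the first edge from each red subpath gives a bijection $\chi\colon\calF(\calD_n)\to\calF'(\calD_n)$ that preserves the covered edges and the index pairs $(i,k)$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm: slope}, the red case is the case $(m,w)=(3,r-1)$, in which $\ell(i)=1$. Here (C3) says that the edge before $v_i$ is covered. By (C2), it can only be covered as a single edge. Reattaching that edge inverts $\chi$.
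\end{proof}

\section{Bijection between Colored Subpaths and Compatible Pairs}\label{sec: bijection}

\subsection{Proof of the compatibility criterion}
The next three lemmas prove the implications (i)$\Rightarrow$(ii), (ii)$\Rightarrow$(iii), and (iii)$\Rightarrow$(i) of Theorem~\ref{thm: criterion}.

\begin{lem}\label{lem: forbidden}
If $S_1\cup S_2$ contains a forbidden set, then $(S_1,S_2)$ is not compatible.
\end{lem}

\begin{proof}
Let $P$ run from the first edge of the forbidden set to its last. We show that $f(P')>0$ and $g(P'')>0$ whenever $P=P'P''$ with both parts nonempty. In type I this holds because $P'$ has no vertical edge and $P''$ has at most $r-1$ horizontal edges.

Consider type II at $i$, with $q$ and $\ell$ as in Section~\ref{sec: slopes}. By Lemma~\ref{lem: lattice}(a), we have $|P|_1=\ell+(rq-\ell)=rq$, and $\pi$ is positive at $p_i-(\ell,r\ell-q)$. This point is in the same column as the starting point of $P$, so it is weakly below that point by Observation~\ref{obs: path}(c). Hence $|P|_2\leq(r\ell-q)+q=r\ell$. Let $u$ be the vertex at which $P$ is cut.

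Suppose that $u$ is $p_i$ or precedes it. Every horizontal edge of $P'$ is in $S_1$, and every vertical edge of $P'$ directly follows one of them, so $f(P')\geq(r-1)|P'|_1>0$. Since $P''$ omits the first edge of $P$, we have $g(P'')\geq rq-|P''|_1>0$.

Suppose that $u$ follows $p_i$. Since $P'$ omits the last edge of $P$, we have $f(P')\geq r\ell-|P'|_2>0$. The height $k$ of $u$ satisfies $i\leq k<t(i)$, so $\pi(u)\geq\pi_k>\pi_{t(i)}$. This says that $d_1|P''|_1<d_0|P''|_2$, so $|P''|_1<r|P''|_2$ by \eqref{eq: sizes}. Every vertical edge of $P''$ is in $S_2$, and therefore $g(P'')>0$.
\end{proof}

The following lemma is the heart of the argument.

\begin{lem}\label{lem: block}
If $\Omega(\seg{\eta\nu})\geq0$ for some $\eta\in S_1$ and $\nu\in S_2$, then $S_1\cup S_2$ contains a forbidden set.
\end{lem}

\begin{proof}
The weight $\Omega=d_2f+d_1g$ is a sum over edges, with the following contributions.
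\[
\begin{array}{c|cc}
 & \text{in }S_1\cup S_2 & \text{not in }S_1\cup S_2\\ \hline
\text{horizontal} & d_3 & -d_1\\
\text{vertical} & d_0 & -d_2
\end{array}
\]
Call row $j$ \emph{marked} if $\nu_j\in S_2$. We may assume that no marked row meets $S_1$, since otherwise we have a forbidden set of type I. Then $\seg{\eta\nu}$ begins in an unmarked row and ends with a marked row. Cut it after each maximal run of marked rows. Some piece has nonnegative weight, and we fix such a piece.

This piece starts with a horizontal edge at a vertex $u$, passes through unmarked rows to a corner $p_i$, and then passes through marked rows to a corner $p_k$ with $k>i$. After translating by a period, we may assume that $0\leq i<d_1$. Put $z=p_i-u=(x,y)$. Then $x>0$, and $\pi(z)\leq\pi_i$ because $\pi(u)\geq0$. Let $e$ be the number of horizontal edges between $u$ and $p_i$ that are not in $S_1$.

The unmarked part has weight $d_3(x-e)-d_1e-d_2y=\pi'(z)-rd_2e$. The marked part has weight $d_0(k-i)-d_1(x_k-x_i)=\pi_i-\pi_k$. Their sum is nonnegative, so by \eqref{eq: compare},
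\begin{equation}\label{eq: key}
\pi_k-\pi_i+rd_2e\;\leq\;\pi'(z)\;<\;\frac{d_2}{d_0}\,\pi_i\,.
\end{equation}
We draw three conclusions from \eqref{eq: key}.
\begin{enumerate}[(1)]
\item Since $\pi_k\geq0$ and $d_0+d_2=rd_1$, we get $d_0d_2e<d_1\pi_i$. Also $d_1\pi_i\leq d_1^2-1=d_0d_2$. Hence $e=0$ and $\pi_i>0$, so that $0<i<d_1$.
\item We have $d_0(\pi_k-\pi_i)<d_2\pi_i$, so $k\geq t(i)$ by Lemma~\ref{lem: lattice}(b).
\item We have $\pi'(z)\geq-\pi_i$, so $x\geq\ell(i)$ by Lemma~\ref{lem: lattice}(c).
\end{enumerate}
By (1) and (3), the last $\ell(i)$ horizontal edges before $\nu_i$ are in $S_1$. By (2), the edges $\nu_{i+1},\dots,\nu_{t(i)}$ are in $S_2$. Together they form the forbidden set of type II at $i$.
\end{proof}

\begin{lem}\label{lem: compatible}
If $(S_1,S_2)$ is not compatible, then $\Omega(\seg{\eta\nu})\geq0$ for some $\eta\in S_1$ and $\nu\in S_2$.
\end{lem}

\begin{proof}
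Choose $P=\seg{\eta\nu}$ for which compatibility fails. On the nonempty prefixes of $P$, the integer $f$ starts at $r$, drops by at most $1$ with each new edge, and does not vanish before the last edge is added. Hence $f(P)\geq0$. The same argument with suffixes gives $g(P)\geq0$, so $\Omega(P)\geq0$.
\end{proof}

This completes the proof of Theorem~\ref{thm: criterion}.

\subsection{Proof of bijectivity}
It remains to match the two types of forbidden sets with the conditions of Definition~\ref{def: collections}.

\begin{proof}[Proof of Theorem~\ref{thm: bijection}]
By Lemma~\ref{lem: dictionary}, the edge $\alpha_s$ lies in $\gamma(i,k)$ exactly when $\eta_s$ lies in one of the rows $i+1,\dots,k$. So $\Phi(\beta)$ never contains a forbidden set of type I.

Conversely, suppose that $(S_1,S_2)$ contains no forbidden set of type I. Form $\beta$ by taking $\gamma(i,k)$ for each maximal run $\nu_{i+1},\dots,\nu_k$ of $S_2$ in $\calC_n$, without wrapping around, and then each remaining $\alpha_s$ with $\eta_s\notin S_1$ as a single edge. This collection satisfies (C1) and (C2) and maps to $(S_1,S_2)$. It is the only such collection, since (C2) forces the colored subpaths and (C1) then forces the single edges.

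We claim that $\beta$ violates (C3) exactly when $S_1\cup S_2$ contains a forbidden set of type II. If (C3) fails for a brown $\gamma(i,k)$, then $k\geq t(i)$ and $\eta_s\in S_1$ for $x_i-\ell(i)<s\leq x_i$, so the type II set at $i$ is present. Conversely, suppose that this set is present. Then $\eta_{x_i}\in S_1$, and so $\nu_i\notin S_2$ because type I is excluded. Thus $\nu_{i+1}$ begins a maximal run of $S_2$, which ends at some $\nu_k$ with $k\geq t(i)$. The member $\gamma(i,k)$ of $\beta$ is brown and violates (C3).

Hence $\Phi$ is a bijection from $\calF'(\calD_n)$ onto the pairs containing no forbidden set. By Theorem~\ref{thm: criterion}, these are the compatible pairs. The formulas for $|S_1|$ and $|S_2|$ are immediate from the definition of $\Phi$.
\end{proof}

Composing with Corollary~\ref{cor: chi} gives Lin's conjecture for the original colors.

\begin{cor}
The map $\Phi\circ\chi$ is a bijection from $\calF(\calD_n)$ onto the set of compatible pairs in $\calC_n$. With $|\beta|_j:=|\chi(\beta)|_j$, it matches the terms on the two sides of
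\[
\sum_{\beta\in\calF(\calD_n)}X_1^{r|\beta|_1}X_2^{r(c_{n-1}-|\beta|_2)}
=\sum_{(S_1,S_2)\text{ compatible}}X_1^{r|S_2|}X_2^{r|S_1|}\,.
\]
\end{cor}

The two sides are the expressions for $X_1^{c_{n-1}}X_2^{c_{n-2}}X_n$ given in \cite{LS} and \cite{LLZ}, respectively. We have used neither result, so each can now be deduced from the other.

\section{Further Directions}\label{sec: further}

The proof of Lemma~\ref{lem: compatible} works on any maximal Dyck path, with any nonnegative combination of $f$ and $g$ in place of $\Omega$. An inequality as in Theorem~\ref{thm: criterion}(iii) is therefore always sufficient for compatibility. For which paths can the combination be chosen so that it is also necessary? The paths attached to cluster monomials are natural candidates. One may also ask for a version of Theorem~\ref{thm: criterion} for the skew-symmetrizable algebras of \cite{LLZ}, or for the compatible gradings of \cite{Rup}.

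\end{document}
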